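\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\ez}{\mathbb{E}}
\newcommand{\dx}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Crt}{\operatorname{Crt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\re}{\operatorname{Re}}

\title{GOE representations for the critical points of\\
locally isotropic Gaussian random fields in every dimension}
\author{Claude}
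\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected number of critical points with given index and critical value of a Gaussian field on $\rz^N$ with isotropic increments, pinned at the origin. Xu, Yang and Zeng represented this number by Gaussian Orthogonally Invariant matrices under a nondegeneracy condition. They represented it by the Gaussian Orthogonal Ensemble (GOE) under a stronger assumption, which they verified for $N=\infty$. We show that the nondegeneracy condition always holds for $N\ge2$, that the GOE representation always holds for $N\ge4$, and that $4$ cannot be lowered. For every $N\ge1$ we also express the expected number through a single eigenvalue of a GOE matrix of size $N+1$. The only regularity required is a finite fourth spectral moment.
\end{abstract}

\section{Introduction}

Random fields with isotropic increments go back to Kolmogorov's work on turbulence \cite{Ko41}. The Gaussian ones are standard models of a disordered potential \cite{MP91}, and their critical points describe the ruggedness of the resulting landscape. We refer to \cite{Fy04,AZ20,AZ22,XZ25} for the regime of large dimension and to \cite{CS18,AD22,XYZ23} for fixed dimension.

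This paper has two purposes. The first is to determine in which dimensions the known random matrix formulas for the expected number of critical points hold for all such fields. The second is to reduce these formulas to the law of one eigenvalue, as has long been possible for isotropic fields.

We first fix the setting. A centered Gaussian field $H$ on $\rz^N$ is locally isotropic, with structure function $D$, if
\[
\ez[(H(x)-H(x'))^2]=D(\|x-x'\|^2),\qquad x,x'\in\rz^N .
\]
The class $\dx_N$ of continuous structure functions in dimension $N$ consists of the functions
\begin{equation}\label{eq:D}
D(r)=\int_{(0,\infty)}\big(1-\Lambda_N(\sqrt{rt})\big)\,\nu(\dd t)+Ar,\qquad
\Lambda_N(s)=\Gamma\big(\tfrac N2\big)\big(\tfrac2s\big)^{\frac N2-1}J_{\frac N2-1}(s),
\end{equation}
where $A\ge0$, $\int\frac{t}{1+t}\nu(\dd t)<\infty$, and $J_n$ is the Bessel function of the first kind \cite{Ya87}. Note that $\Lambda_N(s)$ is the average of $e^{\mathrm is\omega_1}$ over the unit sphere of $\rz^N$. The classes $\dx_N$ decrease with $N$, and their intersection $\dx_\infty$ consists of the Bernstein functions vanishing at $0$. For Borel sets $E\subset\rz$, $T\subset\rz^N$ and $0\le k\le N$, put
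\[
\Crt_{N,k}(E,T)=\#\{x\in T:\ \nabla H(x)=0,\ H(x)\in E,\ i(\nabla^2H(x))=k\},
\]
where $i(\cdot)$ is the number of negative eigenvalues. Formulas for the total number of critical points follow by summing over $k$.

For isotropic fields, Fyodorov \cite{Fy04} related the total number to the eigenvalue density of a GOE matrix of size $N+1$. Auffinger, Ben Arous and \v Cern\'y \cite{ABC13} showed, in the spherical setting, that prescribing the index singles out one ordered eigenvalue. Cheng and Schwartzman \cite{CS18} treated all isotropic fields on $\rz^N$ by means of Gaussian Orthogonally Invariant (GOI) matrices. Their conditional Hessian is a GOE matrix plus an independent scalar matrix only when a parameter $\kappa$ is at most $1$, and random waves violate this in every dimension; see also \cite{AD22}. Recently, Kuriki, Matsubara and Iso \cite{KMI26} reduced the isotropic formula to one-dimensional integrals for all $N$, and Cheng, Yu and Cao \cite{CYC26} treated general Gaussian fields on surfaces.

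For non-isotropic fields, conditioning on the critical value destroys the orthogonal invariance of the Hessian. Auffinger and Zeng \cite{AZ20,AZ22} recovered a GOE matrix in the block tangent to the sphere through $x$, for $D\in\dx_\infty$ satisfying a technical assumption. The work closest to ours is that of Xu, Yang and Zeng \cite{XYZ23}. For shell domains and four times differentiable $D\in\dx_N$, they obtained a GOI representation under a nondegeneracy condition \cite[Theorem 2.6]{XYZ23}, and a GOE representation under the assumption of Auffinger and Zeng \cite[Theorem 2.10]{XYZ23}. They also proved that this assumption holds on $\dx_\infty$. It fails for some member of each $\dx_N$ with $N$ finite, so the isotropic case suggests that the GOE representation should fail in every finite dimension too.

We show that this is not so. In Section \ref{sec:all} we prove that the nondegeneracy condition holds for all fields when $N\ge2$, and we list the exceptions for $N=1$ (Theorem \ref{thm:nondeg}). We then represent $\ez[\Crt_{N,k}(E,T)]$ by the $(k+1)$th eigenvalue of a GOE matrix of size $N+1$ (Theorem \ref{thm:one}). This holds for all $N\ge1$, all Borel sets $E,T$, and all fields with a nonzero mean-square Hessian. The formula is a series of expectations of explicit polynomials, and it converges geometrically for $N\ge2$. In Section \ref{sec:four} we prove that the GOE representation of \cite{XYZ23} holds for \emph{every} such field when $N\ge4$, and that the series can then be summed under the expectation (Theorems \ref{thm:kappa} and \ref{thm:goe}). In dimensions $2$ and $3$ the GOE structure can fail (Example \ref{ex:three}), so the threshold is sharp.

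Two ingredients do most of the work. One is a differential equation for the mean absolute determinant of a spiked GOE matrix with given index. Equations of this type occur for spiked ensembles in \cite{BV13,Ru14}, and we derive ours by the usual method of loop equations. The other is an inequality for Bessel functions, to which the GOE representation is reduced by convexity.

\section{Representations for arbitrary structure functions on $\rz^N$}\label{sec:all}

\subsection{A spiked GOE matrix model}

Let $W$ be an $N\times N$ GOE matrix, that is, a real symmetric matrix with density proportional to $\exp(-\frac12\tr W^2)$. Let $\lambda_1\le\dots\le\lambda_{N+1}$ be the eigenvalues of a GOE matrix of size $N+1$. We write $e_1,\dots,e_N$ for the standard basis, $\phi_v$ for the centered Gaussian density of variance $v$, and $\phi=\phi_1$. The Hermite polynomials are defined by $e^{tz-t^2/2}=\sum_m t^m\He_m(z)/m!$. Fix $0\le k\le N$ and set
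\[
f_k(M)=|\det M|\,\mathbf 1\{i(M)=k\},\qquad F(\theta,y)=\ez f_k(W+\theta e_1e_1^\sfT-y\I).
\]
Differentiating the Gaussian density shows that $F$ is smooth and that all its derivatives have polynomial growth.

The ordered eigenvalues of $W$ have density $K_N^{-1}e^{-\sum\mu_j^2/2}\prod_{i<j}|\mu_i-\mu_j|$, where $K_N=2^{N/2}\prod_{j=1}^N\Gamma(j/2)$. Regarding $y$ as one more eigenvalue, as in \cite{Fy04} and \cite[Lemma 3.3]{ABC13}, gives
\begin{equation}\label{eq:abc}
\frac1{\sqrt\pi}\int_\rz h(y)F(0,y)e^{-y^2}\dd y=c_N\,\ez\big[e^{-\lambda_{k+1}^2/2}h(\lambda_{k+1})\big],\qquad c_N=\sqrt{\tfrac2\pi}\,\Gamma\big(\tfrac{N+1}2\big),
\end{equation}
whenever the left side converges absolutely. The next lemma lets us recover the dependence on the spike $\theta$ from $F(0,\cdot)$.

\begin{lemma}\label{le:pde}
For every $k$, the function $F$ satisfies
\begin{equation}\label{eq:pde}
2\theta\,\partial_\theta^2F+(N+2\theta^2-2\theta y)\,\partial_\theta F-2\theta F+\partial_yF=0 .
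\end{equation}
\end{lemma}

\begin{proof}
For invertible $g$ we have $f_k(gMg^\sfT)=(\det g)^2f_k(M)$ by Sylvester's law of inertia, and the map $M\mapsto gMg^\sfT$ has Jacobian $|\det g|^{N+1}$. Hence $\int f_k(M)\psi(gMg^\sfT)\dd M=|\det g|^{-N-3}\int f_k\psi$ for a Schwartz function $\psi$ on symmetric matrices. Taking $g=e^{\varepsilon R}$ and differentiating at $\varepsilon=0$ gives
\begin{equation}\label{eq:ward}
\int f_k(M)\,\dd\psi(M)[RM+MR^\sfT]\,\dd M=-(N+3)\tr R\int f_k\psi .
\end{equation}
Let $M=W+\theta e_1e_1^\sfT-y\I$, let $\psi_0$ be its density, and write $\langle\,\cdot\,\rangle=\ez[f_k(M)\,\cdot\,]$. Then
\[
\partial_\theta F=\langle W_{11}\rangle,\qquad \partial_\theta^2F=\langle W_{11}^2-1\rangle,\qquad \partial_yF=-\langle\tr W\rangle .
\]
With $R=e_1e_1^\sfT$ and $\psi=\psi_0$, \eqref{eq:ward} reads $2\sum_j\langle W_{1j}M_{1j}\rangle=(N+3)F$. Equivalently,
\begin{equation}\label{eq:w1}
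2\partial_\theta^2F+2(\theta-y)\partial_\theta F+\sum_{j\ge2}\langle 2W_{1j}^2-1\rangle=2F .
\end{equation}
Next take $j\ge2$, $R=e_1e_j^\sfT-e_je_1^\sfT$ and $\psi=M_{1j}\psi_0$. In the direction $RM-MR$, the derivatives of $M_{1j}$ and $\log\psi_0$ are $M_{jj}-M_{11}$ and $2\theta M_{1j}$. So \eqref{eq:ward} gives $\theta\langle2W_{1j}^2-1\rangle=\langle W_{11}-W_{jj}\rangle$, and therefore
\[
\theta\sum_{j\ge2}\langle2W_{1j}^2-1\rangle=N\partial_\theta F+\partial_yF .
\]
Multiply \eqref{eq:w1} by $\theta$ and substitute.
\end{proof}

Define differential operators in $y$ by $P_{-1}=0$, $P_0=\mathrm{Id}$ and
\begin{equation}\label{eq:P}
(n+1)(N+2n)P_{n+1}=(2ny-\partial_y)P_n-2(n-2)P_{n-1},\qquad n\ge0 .
\end{equation}
Comparing Taylor coefficients in $\theta$ shows that every smooth solution $U$ of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:taylor}
\frac1{n!}\,\partial_\theta^nU(0,y)=P_n[U(0,\cdot)](y).
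\end{equation}
Let $P_n^*$ be the formal transpose of $P_n$, where $(c\,\partial_y^j)^*u=(-\partial_y)^j(cu)$. For $a,b\in\rz$ we define polynomials in $y$, which do not depend on $k$, by
\begin{equation}\label{eq:Q}
Q_m(y)=Q_m(y;a,b)=e^{y^2}\sum_{n=0}^m\frac{a^nb^{m-n}}{(m-n)!}\,P_n^*\partial_y^{m-n}e^{-y^2},\qquad m\ge0 .
\end{equation}

Our matrix model is a centered jointly Gaussian pair $(X,Z)$, with $X$ symmetric and $Z$ scalar, such that
\begin{equation}\label{eq:model}
\ez[X_{ij}X_{ln}]=\tfrac12(\delta_{il}\delta_{jn}+\delta_{in}\delta_{jl}+\delta_{ij}\delta_{ln}),\qquad \ez Z^2=1,\qquad \ez[ZX]=ae_1e_1^\sfT+b\I .
\end{equation}
Two numbers $\kappa,\varrho\ge0$ are attached to it:
\begin{equation}\label{eq:kappa}
\kappa^2=a^2+2b^2,\qquad \varrho^2=\kappa^2-\frac{(a-2b)^2}{N+2}.
\end{equation}
By \eqref{eq:model}, the variable $aX_{11}+\frac{2b-a}{N+2}\tr X$ has the same covariance with $X$ as $Z$ does. It therefore equals $\ez[Z\mid X]$, and its variance is $\varrho^2$. Since $X$ is nondegenerate, we get $\varrho\le1$, with strict inequality exactly when $(X,Z)$ is nondegenerate.

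\begin{lemma}\label{le:coef}
Under \eqref{eq:model}, for all $m\ge0$,
\[
\frac1{m!}\,\ez[f_k(X)\He_m(Z)]=c_N\,\ez\big[e^{-\lambda_{k+1}^2/2}Q_m(\lambda_{k+1})\big].
\]
\end{lemma}

\begin{proof}
The matrix $X$ has the law of $W-\zeta\I$ with an independent $\zeta\sim N(0,\frac12)$. Tilting by $e^{tZ-t^2/2}$ shifts $X$ by $t\,\ez[ZX]$, so
\[
\ez\big[f_k(X)e^{tZ-t^2/2}\big]=\frac1{\sqrt\pi}\int_\rz F(ta,y-tb)\,e^{-y^2}\dd y .
\]
By Lemma \ref{le:pde} and \eqref{eq:taylor}, the $m$th Taylor coefficient at $t=0$ is
\[
\frac1{\sqrt\pi}\sum_{n=0}^m\frac{a^n(-b)^{m-n}}{(m-n)!}\int_\rz\partial_y^{m-n}P_n[F(0,\cdot)](y)\,e^{-y^2}\dd y .
\]
Integration by parts turns this into $\pi^{-1/2}\int F(0,y)Q_m(y)e^{-y^2}\dd y$. Now apply \eqref{eq:abc}.
\end{proof}

The growth of $Q_m$ in $m$ is governed by $\kappa$.

\begin{lemma}\label{le:growth}
For every $\delta>\kappa$ there is $C=C(a,b,\delta)$ such that
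\[
|Q_m(y)|\le C\,\frac{\delta^m}{\sqrt{m!}}\,e^{4y^2/5},\qquad m\ge0,\ y\in\rz .
\]
\end{lemma}

\begin{proof}
Fix $y\in\rz$ and let $u(w)=(w-y)^{-1}$. We solve \eqref{eq:pde} in complex variables $(\theta,w)$ with data $u$ at $\theta=0$, and then recover $Q_m(y)$ by a contour integral.

(1) For holomorphic $U(\theta,w)$, entire in $\theta$, define
\[
\mathcal VU(\theta,w)=\int_0^\theta\!\!\int_0^1v^{\frac N2-1}e^{(1-v)\tau w-(1-v^2)\tau^2/2}\Big(v\tau\,U(v\tau,w)-\tfrac12\partial_wU(v\tau,w)\Big)\dd v\,\dd\tau .
\]
Fix $\theta\in\cz$, $n\ge1$, and $w_0$ with $|w_0-y|>2$. Put
\[
\Omega(\ell)=\int_0^\ell\Big(\big[\re(\theta w_0-s\theta^2)\big]_++|\theta|\Big)\dd s,\qquad 0\le\ell\le1 .
\]
For $\tau=\ell\theta$ and $|w-w_0|\le1$, the exponent in $\mathcal V$ equals $\int_{v\ell}^\ell(\theta w-s\theta^2)\dd s$. Its real part is thus at most $\Omega(\ell)-\Omega(v\ell)$. We claim that for $0\le j\le n$,
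\begin{equation}\label{eq:ind}
|\mathcal V^ju(\ell\theta,w)|\le e^{\Omega(\ell)}\frac{\big(2\ell|\theta|(|\theta|+n)\big)^j}{(j!)^2},\qquad 0\le\ell\le1,\quad |w-w_0|\le1-\frac jn .
\end{equation}
For $j=0$ this holds since $|u|\le1$ on the disc. To pass from $j$ to $j+1$, use Cauchy's estimate on discs of radius $1/n$. It bounds the bracket in $\mathcal V$ by $|\theta|+n$ times the right side of \eqref{eq:ind} at $v\ell$. The $v$-integral then contributes $(j+\frac N2)^{-1}\le2/(j+1)$. As $\Omega$ is nondecreasing, the $\tau$-integral contributes $\ell|\theta|/(j+1)$. This proves the claim.

Take $j=n$ and use $(|\theta|+n)^n/n!\le e^{|\theta|+n}$. We find that $U=\sum_{n\ge0}\mathcal V^nu$ converges locally uniformly on $\cz\times\{|w-y|>2\}$, and since $2+2e<8$,
\begin{equation}\label{eq:U}
|U(\theta,w)|\le\exp\Big(8|\theta|+\int_0^1\big[\re(\theta w-s\theta^2)\big]_+\dd s\Big).
\end{equation}
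Moreover $U=u+\mathcal VU$. Set $V=e^{\theta^2/2-\theta w}\partial_\theta U$ and $S=e^{\theta^2/2-\theta w}(\theta U-\frac12\partial_wU)$. Then $V(\theta,w)=\int_0^1v^{N/2-1}S(v\theta,w)\dd v$, whence $\theta\partial_\theta V+\frac N2V=S$. This is \eqref{eq:pde}, so $U=\sum_n\theta^nP_nu$.

(2) For entire $h$, integration by parts and Cauchy's formula give $\frac1{2\pi\mathrm i}\oint h\,P_nu\,\dd w=P_n^*h(y)$ on the circle $|w-y|=3$. Hence
\[
\mathcal Q(t):=\frac{e^{y^2}}{2\pi\mathrm i}\oint_{|w-y|=3}U(ta,w)\,e^{-(w+tb)^2}\dd w=\sum_{m\ge0}Q_m(y)t^m,\qquad t\in\cz .
\]
Let $I=\{s\in[0,1]:\re(tay-st^2a^2)>0\}$, $m_1=|I|$ and $m_2=2\int_Is\,\dd s$, so that $m_1^2\le m_2\le1$. Put $\chi=m_2a^2+2b^2\le\kappa^2$. By \eqref{eq:U}, with $C$ depending only on $a$ and $b$,
\[
\log|\mathcal Q(t)|\le(m_1a-2b)\,y\re t-\frac\chi2\re(t^2)+C(1+|t|+|y|).
\]
The Cauchy--Schwarz inequality gives $(m_1a-2b)^2\le3\chi$. Since $\re(t^2)=2(\re t)^2-|t|^2$, the first two terms are at most
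\[
\frac\chi2|t|^2-\chi(\re t)^2+\sqrt{3\chi}\,|y\re t|\le\frac{\kappa^2}2|t|^2+\frac34y^2 .
\]
So for $\kappa<\delta_1<\delta$ we have $|\mathcal Q(t)|\le Ce^{\delta_1^2|t|^2/2+4y^2/5}$. Cauchy's estimate on $|t|=\sqrt m/\delta_1$ yields $|Q_m(y)|\le Ce^{4y^2/5}\delta_1^m(e/m)^{m/2}$ for $m\ge1$, and Stirling's formula finishes the proof.
\end{proof}

\subsection{The nondegeneracy condition}

We make two assumptions on the field.

\begin{assumption}[Smoothness]\label{as:1}
The measure in \eqref{eq:D} satisfies $0<\int t^2\nu(\dd t)<\infty$.
\end{assumption}

\begin{assumption}[Pinning]\label{as:2}
$H(0)=0$.
\end{assumption}

Since $\Lambda_N'(s)=-\frac sN\Lambda_{N+2}(s)$ and $|\Lambda_N|\le1$, we may differentiate \eqref{eq:D} twice under the integral, and $D'(0)>0>D''(0)$. Let $\mathsf m$ be the measure on $\rz^N\setminus\{0\}$ obtained by spreading $\nu/2$ uniformly over the spheres $\|\omega\|^2=t$. Then
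\begin{equation}\label{eq:iso}
H(x)\mapsto\big(e^{\mathrm i\langle\omega,x\rangle}-1,\ \sqrt A\,x\big)\in L^2(\mathsf m)\oplus\rz^N
\end{equation}
preserves inner products. So Assumption \ref{as:1} says exactly that $H$ is twice continuously differentiable in mean square and is not linear. It is weaker than the condition $0<|D^{(4)}(0)|<\infty$ of \cite{AZ20,XYZ23}. In this subsection derivatives are taken in mean square.

Let $r=\|x\|^2$ and
\[
Y=H(x)-\frac{D'(r)}{D'(0)}\langle x,\nabla H(x)\rangle,\qquad \sigma^2=\ez Y^2=D(r)-\frac{rD'(r)^2}{D'(0)} .
\]
Differentiating the covariance, as in \cite[Lemma A.1]{AZ20}, shows that $\nabla H(x)\sim N(0,D'(0)\I)$ is independent of $(Y,\nabla^2H(x))$, and that
\begin{gather*}
\ez[\partial_{ij}H(x)\,\partial_{ln}H(x)]=-2D''(0)(\delta_{il}\delta_{jn}+\delta_{in}\delta_{jl}+\delta_{ij}\delta_{ln}),\\
\ez[Y\nabla^2H(x)]=2D''(r)xx^\sfT+(D'(r)-D'(0))\I .
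\end{gather*}
If $\sigma>0$, we write the Hessian in an orthonormal basis starting with $x/\|x\|$ and set
\begin{equation}\label{eq:XZ}
X=\frac{\nabla^2H(x)}{\sqrt{-4D''(0)}},\qquad Z=\frac Y\sigma,\qquad
a=\frac{rD''(r)}{\sigma\sqrt{-D''(0)}},\qquad b=\frac{D'(r)-D'(0)}{2\sigma\sqrt{-D''(0)}} .
\end{equation}
Then \eqref{eq:model} holds. From now on $\sigma,a,b,\kappa,\varrho$ and $Q_m$ depend on $x$ through these formulas. The nondegeneracy condition of \cite[Lemma 2.3]{XYZ23} reads $\sigma^2(1-\varrho^2)>0$.

\begin{theorem}\label{thm:nondeg}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold, and let $x\ne0$.
\begin{enumerate}
\item If $N\ge2$, the vector $(H(x),\nabla H(x),\partial_{ij}H(x),\,i\le j)$ is nondegenerate. In particular, $\sigma>0$ and $\varrho<1$.
\item If $N=1$, this vector is degenerate if and only if $A=0$ and $\nu$ is either a point mass or carried by $\{(2\pi j/x)^2:j\in\mathbb N\}$. Moreover, $\sigma>0$ for all but countably many $x$.
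\end{enumerate}
\end{theorem}

\begin{proof}
The gradient and the Hessian are independent, and each is nondegenerate. So the vector is degenerate if and only if $H(x)+\langle c,\nabla H(x)\rangle+\tr(B\nabla^2H(x))=0$ for some vector $c$ and symmetric matrix $B$. By \eqref{eq:iso}, this means
\begin{equation}\label{eq:rel}
1-e^{-\mathrm i\langle\omega,x\rangle}+\mathrm i\langle c,\omega\rangle-\langle\omega,B\omega\rangle=0\quad\text{on }\operatorname{supp}\mathsf m,\qquad A(x+c)=0 .
\end{equation}
If $N\ge2$, the support contains a circle of some radius $R>0$, centered at $0$, in a plane containing $x$. On this circle \eqref{eq:rel} says that $e^{-\mathrm iR\|x\|\cos\varphi}$ is a trigonometric polynomial in $\varphi$. Then $\exp(-\mathrm iR\|x\|(w+w^{-1})/2)$ is a Laurent polynomial in $w$. This is impossible, because it has an essential singularity at $0$.

If $N=1$, the first relation becomes $1-\cos\omega x=B\omega^2$ and $\sin\omega x=-c\omega$. If $A>0$, then $c=-x$ and $\sin\omega x=\omega x$, which is impossible for $\omega x\ne0$. So $A=0$. If $B=0$, then $\omega x\in2\pi\mathbb Z$ on the support. If $B\neq0$, then $(1-B\omega^2)^2+c^2\omega^2=1$ gives $B^2\omega^2=2B-c^2$, so $\nu$ is a point mass. Conversely, in both cases the two equations can be solved for $B$ and $c$. Finally, $\sigma=0$ is a relation with $B=0$, and this confines $x$ to a lattice.
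\end{proof}

In particular, for $N\ge2$ the nondegeneracy hypothesis can be deleted from \cite[Theorem 2.6]{XYZ23}. A spectral description of degeneracy for stationary planar fields is given in \cite{CYC26}.

\subsection{The Kac--Rice formula}

The usual forms of the Kac--Rice formula for critical points assume $C^2$ sample paths \cite{AW09,AAL25}, which Assumption \ref{as:1} does not provide. We follow the usual route through the area formula, but use its Sobolev version.

We need the following facts. Let $\Psi$ be a continuous map in $\mathrm W^{1,p}(\mathcal U;\rz^N)$, where $\mathcal U\subset\rz^N$ is a ball and $p>N$. Then $\Psi$ is differentiable almost everywhere, with derivative equal to its weak derivative \cite[Section 6.2]{EG15}. Moreover, by \cite{MM73,Ha93}, for every Borel function $g\ge0$,
\begin{equation}\label{eq:area}
\int_{\rz^N}\sum_{x\in\Psi^{-1}(v)}g(x)\,\dd v=\int_{\mathcal U} g\,|\det\Psi'|\,\dd x .
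\end{equation}

\begin{lemma}\label{le:KR}
Under Assumptions \ref{as:1} and \ref{as:2}, $H$ has a $C^1$ version. Almost surely, at each of its critical points, $\nabla H$ is differentiable with invertible derivative $\nabla^2H$. For all Borel sets $E$ and $T$,
\begin{equation}\label{eq:KR}
\ez[\Crt_{N,k}(E,T)]=\gamma_N\int_T\ez\big[f_k(X)\mathbf 1\{\sigma Z\in E\}\big]\dd x,\qquad\gamma_N=\Big(\frac{-2D''(0)}{\pi D'(0)}\Big)^{N/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Kolmogorov's criterion, $H$ and its mean-square gradient have continuous versions. Choose a jointly measurable version of the mean-square Hessian. By Fubini's theorem these fields almost surely lie in $L^{2N}_{\rm loc}$, and pairing with countably many test functions shows that they are the weak derivatives of $H$. Hence $H\in C^1\cap\mathrm W^{2,2N}_{\rm loc}$. For almost every $x$, the pathwise Hessian then exists almost surely and equals the mean-square one.

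Fix $x_0$. Let $\xi=\nabla H(x_0)$, and let $\mathsf p$ be its density, which does not depend on $x_0$. Write $H=H^0+\langle h,\xi\rangle$, where $h(x)=\ez[H(x)\xi]/D'(0)$ is $C^2$ and $H^0$ is independent of $\xi$. The matrix $S=(\partial_ih_j)$ equals $\I$ at $x_0$, so it is invertible on the closure of a small ball $\mathcal U$ around $x_0$. Countably many such balls cover $\rz^N$, so we may assume $T\subset\mathcal U$. On $\mathcal U$ put
\[
\Psi=-S^{-1}\nabla H^0,\qquad H^v=H^0+\langle h,v\rangle,\qquad\text{so that}\quad\nabla H^v=S(v-\Psi).
\]
The critical points of $H^v$ form the set $\Psi^{-1}(v)$. At such a point $\nabla^2H^v=-S\Psi'$, provided $\Psi'$ exists. By \eqref{eq:area}, the set where $\Psi'$ is undefined or singular has an image of measure zero. Since $\xi$ has a density and is independent of $\Psi$, the assertion on critical points follows.

For $w\in\rz^N$ and $x$ as in the first paragraph, define a measure $\mu_{x,w}$ by
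\[
\mu_{x,w}(\psi)=|\det S(x)|^{-1}\,\ez\Big[\mathsf p(v)\,\psi\big(H^v(x),\nabla^2H^v(x)\big)\Big|_{v=\Psi(x)+S(x)^{-1}w}\Big].
\]
Integrating first over $\xi$ and applying \eqref{eq:area}, we get\footnote{The count is measurable on the completed probability space, since the event that it is at least $n$ is a projection of a Borel set.}
\[
\ez[\Crt_{N,k}(E,T)]=\int_T\mu_{x,0}(\psi_*)\,\dd x,\qquad\psi_*(u,M)=\mathbf 1_E(u)f_k(M).
\]
It remains to identify $\mu_{x,0}$. Let $\psi$ be bounded and continuous. The substitution $w=S(x)(v-\Psi(x))$ shows that $w\mapsto\mu_{x,w}(\psi)$ is a density of the measure $\ez[\psi(H(x),\nabla^2H(x));\nabla H(x)\in\dd w]$. By independence, so is
\[
w\mapsto\mathsf p(w)\,\ez\,\psi\Big(Y+\frac{D'(r)}{D'(0)}\langle x,w\rangle,\nabla^2H(x)\Big).
\]
Both functions are continuous, so they agree at $w=0$. Thus $\mu_{x,0}$ is $\mathsf p(0)$ times the law of $(Y,\nabla^2H(x))$. Since $\sigma>0$ almost everywhere and $\mathsf p(0)(-4D''(0))^{N/2}=\gamma_N$, we obtain \eqref{eq:KR}.
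\end{proof}

\subsection{Representation with a single GOE eigenvalue}

We can now prove the main result of this section. We write $E/\sigma=\{z:\sigma z\in E\}$.

\begin{theorem}\label{thm:one}
Let $N\ge1$ and suppose that Assumptions \ref{as:1} and \ref{as:2} hold. Let $Q_m$ be given by \eqref{eq:Q}, with $a,b$ as in \eqref{eq:XZ}. For all Borel sets $E\subset\rz$, $T\subset\rz^N$ and all $0\le k\le N$,
\begin{equation}\label{eq:series}
\ez[\Crt_{N,k}(E,T)]=c_N\gamma_N\int_T\sum_{m=0}^\infty\ez\big[e^{-\lambda_{k+1}^2/2}Q_m(\lambda_{k+1})\big]\Big(\int_{E/\sigma}\He_m(z)\phi(z)\,\dd z\Big)\dd x .
\end{equation}
The absolute values of the terms with $m\ge M$ sum to at most $C_N\varrho^M$, where $C_N$ depends only on $N$. Here $\varrho\le1$, and $\varrho<1$ for all $x\neq0$ if $N\ge2$.

If $\kappa<1$ almost everywhere on $T$, then at those points the series $K_x(y,z)=\sum_{m\ge0}Q_m(y)\He_m(z)$ converges absolutely for all $y,z\in\rz$, and
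\begin{equation}\label{eq:kernel}
\ez[\Crt_{N,k}(E,T)]=c_N\gamma_N\int_T\int_{E/\sigma}\ez\big[e^{-\lambda_{k+1}^2/2}K_x(\lambda_{k+1},z)\big]\phi(z)\,\dd z\,\dd x .
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$ with $\sigma>0$. Parseval's identity, applied to $\ez[f_k(X)\mid Z]$ and $\mathbf 1\{\sigma Z\in E\}$, gives
\begin{equation}\label{eq:pars}
\ez\big[f_k(X)\mathbf 1\{\sigma Z\in E\}\big]=\sum_{m\ge0}\frac{\ez[f_k(X)\He_m(Z)]}{\sqrt{m!}}\cdot\frac{\ez[\mathbf 1\{\sigma Z\in E\}\He_m(Z)]}{\sqrt{m!}} .
\end{equation}
Together with Lemmas \ref{le:coef} and \ref{le:KR}, this is \eqref{eq:series}.

Write $Z=\varrho Z_1+\sqrt{1-\varrho^2}\,Z_2$ with standard Gaussian variables $Z_1,Z_2$, where $Z_1$ is a linear function of $X$ and $Z_2$ is independent of $X$. Then $\ez[\He_m(Z)\mid X]=\varrho^m\He_m(Z_1)$. By the inequalities of Cauchy--Schwarz and Bessel, the terms of \eqref{eq:pars} with $m\ge M$ have total absolute value at most $\varrho^M(\ez\det(X)^2)^{1/2}$. Theorem \ref{thm:nondeg} gives $\varrho<1$ for $N\ge2$.

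If $\kappa<1$, apply Lemma \ref{le:growth} with $\delta\in(\kappa,1)$. Cram\'er's inequality $|\He_m(z)|\le2\sqrt{m!}\,e^{z^2/4}$ \cite[22.14.17]{AS64} then yields
\[
\sum_{m\ge0}|Q_m(y)\He_m(z)|\le Ce^{4y^2/5+z^2/4}.
\]
The right side is integrable against $F(0,y)e^{-y^2}\phi(z)\,\dd y\,\dd z$. By \eqref{eq:abc} and Fubini's theorem, the sum in \eqref{eq:series} can be taken inside the expectation and the $z$-integral.
\end{proof}

Each expectation in \eqref{eq:series} is a one-dimensional integral against the density of $\lambda_{k+1}$, for which Pfaffian formulas are available \cite{AD22,KMI26}. In comparison, the expectations in \cite[Theorems 2.6 and 2.10]{XYZ23} involve $2N-2$ random variables. When $a=0$, Mehler's formula gives $K_x(y,z)\phi(z)=\phi_{1-2b^2}(z+2by)$, which is the kernel of the isotropic case. For $a\ne0$ we do not have a closed form for $K_x$.

\begin{example}
The recursion \eqref{eq:P} gives
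\[
Q_0=1,\qquad Q_1=-2\Big(b+\frac aN\Big)y,\qquad Q_2=\Big(b^2+\frac{2ab}N\Big)(2y^2-1)+\frac{a^2}{N+2}.
\]
For $E=\rz$ only the term $m=0$ survives in \eqref{eq:series}. The height of a critical point of index $k$ at $x$ has the law of $\sigma Z$ weighted by $f_k(X)$. By Lemma \ref{le:coef}, its $m$th moment involves only $Q_0,\dots,Q_m$. In particular, its mean is
\[
\frac{D'(0)-D'(r)-2rD''(r)/N}{\sqrt{-D''(0)}}\cdot\frac{\ez[\lambda_{k+1}e^{-\lambda_{k+1}^2/2}]}{\ez[e^{-\lambda_{k+1}^2/2}]} .
\]
\end{example}

\section{Representation for fields with structure functions in $\dx_4$}\label{sec:four}

We now show that $\kappa<1$ for every structure function in $\dx_4$, and hence in $\dx_N$ for all $N\ge4$. By \eqref{eq:XZ},
\begin{equation}\label{eq:L}
\sigma^2(1-\kappa^2)=L[D](r):=D(r)-\frac{rD'(r)^2}{D'(0)}-\frac{r^2D''(r)^2}{-D''(0)}-\frac{(D'(r)-D'(0))^2}{-2D''(0)} .
\end{equation}
This expression does not involve $N$. Its positivity appears in \cite[Lemma 2.3]{XYZ23} as a sufficient condition for nondegeneracy. The key observation is that $L$ is concave and homogeneous in $D$, so it suffices to test it on the functions $1-\Lambda_N(\sqrt{rt})$.

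Take $D(r)=1-\Lambda_N(s)$ with $s=\sqrt r$, and put $p=\Lambda_{N+2}(s)$ and $q=-sp'(s)$. Then
\[
D=1-p+\frac qN,\qquad D'=\frac p{2N},\qquad rD''=-\frac q{4N},\qquad D''(0)=-\frac1{4N(N+2)} .
\]
Consequently,
\begin{equation}\label{eq:wave}
\begin{gathered}
2N\sigma^2=2N(1-p)+2q-s^2p^2,\\
2N\sigma^2\cdot2b^2=(N+2)(1-p)^2,\qquad 2N\sigma^2\cdot a^2=\frac{N+2}2\,q^2 .
\end{gathered}
\end{equation}
For $N=4$ this gives $8L[D](s^2)=G(s)$, with $G$ as in the next lemma.

\begin{lemma}\label{le:bessel}
Let $p=8J_2(s)/s^2$ and $q=8J_3(s)/s$. Then for all $s>0$,
\[
G(s):=(1-p)(2+6p)+2q-s^2p^2-3q^2>0 .
\]
\end{lemma}

\begin{proof}
The Bessel recurrences give $sp'=-q$, $sq'=s^2p-4q$ and $6q-s^2p=8J_4(s)$. The derivative of $G$ therefore factors:
\begin{equation}\label{eq:factor}
\begin{split}
sG'&=-q(4-12p)+(2-6q)(s^2p-4q)-2s^2p^2+2s^2pq\\
&=2(6q-s^2p)(p+2q-1).
\end{split}
\end{equation}
We have $G(0+)=0$ and $G(s)\to2$ as $s\to\infty$. If the lemma failed, $G$ would have a local minimum at some $s>0$ with $G(s)\le0$. One of the two factors in \eqref{eq:factor} vanishes there.

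Suppose first that $p+2q=1$. Since $p=\Lambda_6(s)<1$, we have $q>0$. From $s(p+2q)'=2s^2p-9q$ we get
\[
0\le s^2G''(s)=2(6q-s^2p)(2s^2p-9q),
\]
so $\frac92q\le s^2p\le6q$. Thus $p>0$ and $s^2p^2\le6pq$. Using $1-p=2q$, we obtain
\[
G(s)\ge q(6+6p-3q)=\tfrac32q(3+5p)>0,
\]
a contradiction.

Suppose next that $J_4(s)=0$. The first positive zero of $J_4$ is $7.588\ldots$ \cite[Table 9.5]{AS64}, so $s>6$. At $s$ the recurrences give $J_2=6J_3/s$, $J_5=-J_3$ and $J_6=-10J_3/s$. The identity $J_0^2+2\sum_{n\ge1}J_n^2=1$ \cite[9.1.76]{AS64} yields $2J_3^2(2+136/s^2)\le1$. Hence
\[
q^2\le\frac{16}{s^2+68}<\frac4{25},\qquad |p|=\frac{6|q|}{s^2}<\frac1{15},\qquad s^2p^2=\frac{36q^2}{s^2}\le q^2 .
\]
It follows that
\[
G(s)=2+4p-6p^2+2q-s^2p^2-3q^2>2-\frac4{15}-\frac6{225}-\frac45-\frac{16}{25}=\frac4{15},
\]
which is again a contradiction.
\end{proof}

\begin{theorem}\label{thm:kappa}
Let $D\in\dx_N$ with $N\ge4$ satisfy Assumption \ref{as:1}. Then $L[D](r)>0$ for all $r>0$. Equivalently, $\kappa<1$ at every $x\ne0$.
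\end{theorem}

\begin{proof}
The restriction of the field to $\rz^4$ has the same structure function. It is twice differentiable in mean square, and it is not linear because $D''(0)<0$. So we may take $N=4$ and write $D(r)=Ar+\int D_t(r)\nu(\dd t)$ with $D_t(r)=1-\Lambda_4(\sqrt{rt})$. The Cauchy--Schwarz inequality, in the form $(\int f)^2/\int g\le\int f^2/g$ for $g>0$, gives
\begin{gather*}
\frac{D'(r)^2}{D'(0)}\le A+\int\frac{D_t'(r)^2}{D_t'(0)}\,\nu(\dd t),\qquad
\frac{D''(r)^2}{-D''(0)}\le\int\frac{D_t''(r)^2}{-D_t''(0)}\,\nu(\dd t),\\
\frac{(D'(r)-D'(0))^2}{-D''(0)}\le\int\frac{(D_t'(r)-D_t'(0))^2}{-D_t''(0)}\,\nu(\dd t).
\end{gather*}
In the first inequality $A$ is treated as an extra atom. Insert these bounds into \eqref{eq:L}. The terms $Ar$ cancel, and $L[D_t](r)=L[D_1](rt)$ by scaling. Therefore
\[
L[D](r)\ge\int L[D_t](r)\,\nu(\dd t)=\frac18\int G(\sqrt{rt})\,\nu(\dd t)>0,
\]
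by Lemma \ref{le:bessel} and because $\nu\ne0$.
\end{proof}

We can now state the GOE representation. Let $\mu_1,\dots,\mu_{N-1}$ be the eigenvalues of a GOE matrix of size $N-1$, and let $n(y)=\#\{j:\mu_j<y\}$. Let $g_0,\dots,g_{N-1}$ be standard Gaussian variables, independent of each other and of the $\mu_j$. Put
\[
\eta=\frac{a(z+2by)}{1-2b^2}-y+\sqrt{\frac{1-\kappa^2}{1-2b^2}}\;g_0-\frac12\sum_{j=1}^{N-1}\frac{g_j^2}{\mu_j-y},\qquad\eta_\pm=\max(\pm\eta,0).
\]

\begin{theorem}\label{thm:goe}
Let $N\ge4$ and suppose that Assumptions \ref{as:1} and \ref{as:2} hold. Then for every $x\ne0$,
\begin{equation}\label{eq:dec}
(X,Z)\overset d=\big(W-\zeta\I,\ aW_{11}-2b\zeta+\sqrt{1-\kappa^2}\,g\big),
\end{equation}
where the GOE matrix $W$, $\zeta\sim N(0,\frac12)$ and $g\sim N(0,1)$ are independent. For all Borel sets $E,T$ and all $0\le k\le N$, the one-eigenvalue formula \eqref{eq:kernel} holds, and
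\begin{multline}\label{eq:goe}
\ez[\Crt_{N,k}(E,T)]=\gamma_N\int_T\int_{E/\sigma}\int_\rz\frac{e^{-y^2}}{\sqrt\pi}\,\phi_{1-2b^2}(z+2by)\\
\times\ez\Big[\prod_{j=1}^{N-1}|\mu_j-y|\,\big(\eta_+\mathbf 1\{n(y)=k\}+\eta_-\mathbf 1\{n(y)=k-1\}\big)\Big]\dd y\,\dd z\,\dd x .
\end{multline}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:kappa} we have $\kappa<1$, so \eqref{eq:kernel} follows from Theorem \ref{thm:one}. The right side of \eqref{eq:dec} is well defined and has the covariances \eqref{eq:model}, which proves \eqref{eq:dec}.

Given $\zeta=y$, the variable $Z$ has law $N(-2by,1-2b^2)$. Given in addition $Z=z$, the entry $W_{11}$ is Gaussian with mean $a(z+2by)/(1-2b^2)$ and variance $(1-\kappa^2)/(1-2b^2)$. The other entries of $W$ keep their joint law and remain independent of $W_{11}$.

We conclude as in \cite{AZ22,XYZ23}. Diagonalize the lower right $(N-1)\times(N-1)$ block of $W$, and call its eigenvalues $\mu_j$. In the new basis, the rest of the first column is still a $N(0,\frac12\I)$ vector independent of the $\mu_j$. So the Schur complement of this block in $W-y\I$ can be realized as $\eta$. The determinant of $W-y\I$ is then $\eta\prod_j(\mu_j-y)$, and its index is $n(y)+\mathbf 1\{\eta<0\}$. Now \eqref{eq:goe} follows from Lemma \ref{le:KR}.
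\end{proof}

When $T$ is a shell, integrating out $g_0$ in \eqref{eq:goe} gives the formula of \cite[Theorem 2.10]{XYZ23}. Thus Assumption 3 of that paper can be deleted from the theorem for all $N\ge4$. The next example shows that the dimension cannot be lowered.

\begin{example}\label{ex:three}
Let $D(r)=1-\Lambda_3(\sqrt r)=1-\sin\sqrt r/\sqrt r$, which lies in $\dx_3\subset\dx_2$. Here
\[
p=\frac{3(\sin s-s\cos s)}{s^3},\qquad q=3\Big(p-\frac{\sin s}s\Big),
\]
and \eqref{eq:wave} gives $6\sigma^2(1-2b^2)=1+4p-5p^2+2q-s^2p^2$. At $s=9\pi/4$ we have $p=-0.0364\ldots$ and $\sin s/s=0.10003\ldots$. So $p<-0.036$, $q<-0.408$ and $s^2p^2>1/16$, and hence
\[
6\sigma^2(1-2b^2)<1-0.144-0.816-0.0625<0 .
\]
Thus $\kappa^2\ge2b^2>1$. By continuity this persists for $\|x\|$ near $9\pi/4$. It also persists for $D(r)+\varepsilon\log(1+r)$ with small $\varepsilon>0$, which is unbounded and so does not come from an isotropic field.

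For $N\in\{2,3\}$, let $X_{**}$ be the lower right $(N-1)\times(N-1)$ block of $X$. By \eqref{eq:model},
\[
\operatorname{Var}(\tr X_{**}\mid Z)=(N-1)+(N-1)^2\big(\tfrac12-b^2\big)<N-1 .
\]
The trace of a GOE matrix of size $N-1$ plus an independent scalar matrix has variance at least $N-1$. So the conditional law of $X_{**}$ is not of this form. Formula \eqref{eq:series} still applies to these fields.
\end{example}

\begin{remark}
Theorem \ref{thm:goe} cannot be obtained by verifying Assumption 3 of \cite{XYZ23}. That assumption includes $ab>0$ for all $r>0$. This fails for $D(r)=1-\Lambda_N(\sqrt r)$ in every finite dimension, because $D''$ has zeros.

The same function shows the effect of pinning. For the unpinned random wave, with covariance $\Lambda_N(\|x-x'\|)$, one has $\kappa^2=(N+2)/N>1$ in every dimension \cite{CS18}. Subtracting the value at the origin doubles the variance of the height at large distances, and for $N\ge2$ \eqref{eq:wave} gives $\kappa^2\to(N+2)/(2N)$ as $r\to\infty$. The threshold $N=4$ comes from the oscillations at intermediate distances.
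\end{remark}

\end{document}
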